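\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\calH}{\mathcal H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The planar Hermite endpoint estimate]
{A short proof of the endpoint eigenfunction estimate for the planar
Hermite operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the bound
\[
 \norm{\Pi_\lambda}_{L^2(\R^2)\to L^{10/3}(\R^2)}\lesssim\lambda^{-1/10}
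\]
for the spectral projections of \(-\Delta+|x|^2\), which is due to
Jeong--Lee--Ryu and Xie--Zhang. The Koch--Tataru bounds on single annuli are
summed by interpolating two estimates in mixed radial--angular norms. Both
follow from upper bounds on absolute values, one for the radial modes and one
for the projection kernel. The singularity of the kernel bound on the caustic
is integrated out by an elementary sublevel set estimate.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The eigenvalues of the Hermite operator \(\calH=-\Delta+|x|^2\) on \(\R^d\)
are the numbers \(\lambda=2N+d\), \(N\in\N_0\). Write \(\Pi_\lambda\) for the
associated orthogonal projections. After work of Karadzhov \cite{Karadzhov}
and Thangavelu \cite{Thangavelu,Thangavelu1998}, Koch--Tataru
\cite{KochTataru} found the order of \(\norm{\Pi_\lambda}_{2\to p}\) for every
\(p\ge2\) other than \(2(d+3)/(d+1)\). At that exponent their estimate has the
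same size on each of about \(\log\lambda\) dyadic annuli inside the sphere
\(|x|=\sqrt\lambda\), and adding the annuli costs a power of \(\log\lambda\).
They conjectured that there is no such loss when \(d\ge2\).

Jeong--Lee--Ryu \cite{JLR} proved the conjecture for \(d\ge3\), by showing that
\(\Pi_\lambda\) acts weakly between annuli of very different widths. The case
\(d=2\) was settled in 2026 by two independent arguments. That of
Jeong--Lee--Ryu \cite{JLR2D}, which we know through the account in
\cite{XieZhang}, is recursive and decomposes both space and time at many
scales. Xie--Zhang \cite{XieZhang} sort the angular modes into three classes
according to the position of their turning points. For the main class they
derive uniform Liouville--Green asymptotics and estimate the resulting
exponential sums.

We follow \cite{JLR} in reducing the problem to the interaction of two annuli,
and \cite{XieZhang} in using polar coordinates. The new point is that, in a
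suitable mixed norm, the interaction can be estimated from the absolute value
of the kernel, caustic included. We therefore need no asymptotic expansion, no
exponential sum, no sorting of the modes and no recursion.

\subsection{Main result}
From now on \(d=2\), \(p=10/3\) and \(p'=10/7\).

\begin{theorem}[\cite{JLR2D,XieZhang}]\label{thm:main}
For all \(\lambda=2N+2\), \(N\in\N_0\), and all \(f\in L^2(\R^2)\),
\[
 \norm{\Pi_\lambda f}_{L^{10/3}(\R^2)}
 \le C\lambda^{-1/10}\norm f_{L^2(\R^2)},
\]
where \(C\) is an absolute constant.
\end{theorem}

The eigenfunctions \((x_1+ix_2)^Ne^{-|x|^2/2}\) show that the power of
\(\lambda\) cannot be improved. For \(0<|x|<\sqrt\lambda\), put
\[
 a(x)=\frac{\sqrt{\lambda-|x|^2}}{|x|},
 \qquad
 \calA_\sigma=\{x:\sigma\le a(x)<2\sigma\},
\]
where \(\sigma\) runs over the set \(\Sigma\) of powers of two with
\(\lambda^{-1/3}\le\sigma\le1/4\). On these annuli
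\(\frac45\lambda<|x|^2<\lambda\). We deduce the theorem from the following
planar counterpart of the asymmetric estimate of \cite{JLR}.

\begin{proposition}\label{prop:two-annuli}
If \(\sigma,\rho\in\Sigma\) and \(\rho\le\sigma\), then
\[
 \norm{\one_{\calA_\sigma}\Pi_\lambda\one_{\calA_\rho}}_{p'\to p}
 \lesssim\lambda^{-1/5}(\rho/\sigma)^{1/10}.
\]
\end{proposition}

\subsection{Outline of the proof}
We keep the radial exponent equal to \(p\) and interpolate in the angular
exponent. With \(L^2\) in the angle, Parseval's identity leaves only the
\(L^p\) norm of a single radial mode. A mode is bounded by a multiple of the
\(-1/4\) power of the distance to its turning point, and this is \(p\)-th
power integrable because \(p<4\).

With \(L^\infty\) in the angle, we use the size of the kernel
\(\Pi_\lambda(x,y)\). It is bounded by a multiple of the \(-1/4\) power of the
distance to the caustic, where the angle \(\vartheta\) between \(x\) and \(y\)
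satisfies \(|\sin\vartheta|=a(x)a(y)\). The position of the caustic depends on
the two radii through a product. Hence the singularity cannot be met for most
pairs of radii, however one chooses an angle for each radius. Once more the
condition needed is \(p<4\).

Besides the Koch--Tataru estimate, we quote only classical facts: the Laguerre
basis, Mehler's formula, the first derivative test, and the Riesz--Thorin
theorem for mixed norms. No result of \cite{JLR,JLR2D,XieZhang} is used.

\subsection{Organization of the paper}
Sections~\ref{sec:KT} and~\ref{sec:mixed} state the Koch--Tataru estimate and
set up the mixed norms. The two bounds to be interpolated are proved in
Sections~\ref{sec:radial} and~\ref{sec:kernel}. Section~\ref{sec:proof}
contains the proofs of Proposition~\ref{prop:two-annuli} and
Theorem~\ref{thm:main}.

\subsection{Notation}
We write \(A\lesssim B\) if \(A\le CB\) with an absolute constant \(C\), and
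\(A\approx B\) if in addition \(B\lesssim A\). The letters \(\sigma,\rho\)
always denote elements of \(\Sigma\), and \(\T=\R/2\pi\mathbb Z\).

\section{Koch--Tataru estimates}\label{sec:KT}

We use \cite[Theorem~3(a)]{KochTataru} only in dimension two and at
\(p=10/3\). The weight in that theorem then equals \(\lambda^{1/10}\) for
\(|x|\le\sqrt\lambda\) and is larger outside. (The eigenvalue is called
\(\lambda^2\) there.) Thus
\(\norm{\one_\Omega\Pi_\lambda}_{2\to p}\lesssim\lambda^{-1/10}\) whenever
\(\Omega\) is one of the regions
\[
 \begin{gathered}
 \{|x|>\sqrt\lambda+\tfrac12\lambda^{-1/6}\},\qquad
 \{\,\bigl||x|-\sqrt\lambda\bigr|\le\lambda^{-1/6}\},\\
 \{4^{-j-1}\le1-|x|/\sqrt\lambda\le4^{-j+1}\},\qquad
 1\le2^j\le\lambda^{1/3}.
 \end{gathered}
\]
Let \(\calA=\bigcup_{\sigma\in\Sigma}\calA_\sigma\). For \(a(x)\le1\) we have
\(1-|x|/\sqrt\lambda\approx a(x)^2\). So each \(\calA_\sigma\) is covered by
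\(O(1)\) of these regions. The same is true of \(\R^2\setminus\calA\), where
\(1-|x|/\sqrt\lambda\) is either \(\gtrsim1\) or at most \(C\lambda^{-2/3}\).
Hence
\begin{equation}\label{eq:KT}
 \norm{\one_{\calA_\sigma}\Pi_\lambda}_{2\to p}\lesssim\lambda^{-1/10},
 \qquad
 \norm{\one_{\R^2\setminus\calA}\Pi_\lambda}_{2\to p}\lesssim\lambda^{-1/10}.
\end{equation}

\section{Mixed norms in polar coordinates}\label{sec:mixed}

Let \(X=[1,2)\times\T\), with Lebesgue measure, and parametrize
\(\calA_\sigma\) by
\[
 x_\sigma(s,\theta)=r_\sigma(s)(\cos\theta,\sin\theta),
 \qquad r_\sigma(s)=\Bigl(\frac{\lambda}{1+\sigma^2s^2}\Bigr)^{1/2},
 \qquad (s,\theta)\in X.
\]
Then \(a(x_\sigma(s,\theta))=\sigma s\) and
\(\mathrm dx\approx\lambda\sigma^2\dd s\dd\theta\). Define
\[
 TF(s,\theta)=\int_X
 \Pi_\lambda\bigl(x_\sigma(s,\theta),x_\rho(t,\omega)\bigr)
 F(t,\omega)\dd t\dd\omega.
\]

The space \(L^qL^\ell\) carries the norm
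\(\bigl\|\norm{F(s,\cdot)}_{L^\ell(\T)}\bigr\|_{L^q[1,2)}\). For an operator
\(S\) on \(X\) with bounded kernel and \(2\le q,\ell\le\infty\), set
\[
 [S]_{q,\ell}=\norm S_{L^{q'}L^{\ell'}\to L^qL^\ell}.
\]
The Riesz--Thorin theorem for mixed norms \cite[Section~7]{BenedekPanzone}
says that \(\log[S]_{q,\ell}\) is a convex function of \((1/q,1/\ell)\). In
particular, \([T]_{p,p}\le[T]_{p,2}^{3/5}[T]_{p,\infty}^{2/5}\). The two
changes of variables contribute the factor
\((\lambda\sigma^2)^{1/p}(\lambda\rho^2)^{1/p}\), so
\begin{equation}\label{eq:interpolation}
 \norm{\one_{\calA_\sigma}\Pi_\lambda\one_{\calA_\rho}}_{p'\to p}
 \lesssim(\lambda\sigma\rho)^{3/5}\,[T]_{p,2}^{3/5}\,[T]_{p,\infty}^{2/5}.
\end{equation}

\section{Radial mode estimates}\label{sec:radial}

The range of \(\Pi_\lambda\) has an orthonormal basis
\((2\pi)^{-1/2}R_m(r)e^{im\theta}\), \(m=-N,-N+2,\dots,N\), in which \(R_m\)
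is a real multiple of \(r^{|m|}L^{|m|}_{(N-|m|)/2}(r^2)e^{-r^2/2}\); see
\cite[Section~3.4]{Thangavelu}. The eigenvalue equation reads
\[
 (r\partial_r)^2R_m+P_mR_m=0,\qquad P_m(r)=\lambda r^2-r^4-m^2.
\]
The normalization and the inequality
\(\norm{\nabla g}_2^2\le\langle\calH g,g\rangle\) give
\begin{equation}\label{eq:energy}
 \int_0^\infty\bigl(R_m^2+\lambda^{-1}(\partial_rR_m)^2\bigr)r\dd r\le2.
\end{equation}
The next bound is of a classical type, and we prove it by Sonin's method of
monotone quadratic forms; compare \cite[Section~7.31]{Szego} and
\cite{Krasikov}.

\begin{lemma}\label{lem:radial}
If \(r^2\ge\frac45\lambda\), then \(|P_m(r)|^{1/2}R_m(r)^2\lesssim1\).
\end{lemma}

\begin{proof}
Regard \(v=\lambda^{1/3}R_m\) and \(Q=\lambda^{-4/3}P_m\) as functions of
\(z=\lambda^{2/3}\log r\). Then \(v''+Qv=0\), and the claim is that
\(|Q|^{1/2}v^2\lesssim1\). We work in \(r^2\ge\frac35\lambda\), where
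\(Q'<0\) and \(Q''<0\). If also \(r^2\le\lambda\), then \(|Q'|\approx1\) and
\(|Q''|+|Q'''|\lesssim1\). By \eqref{eq:energy}, there are points \(z_1\) and
\(z_2\), with \(r^2/\lambda\) in \([0.6,0.65]\) and \([0.7,0.8]\)
respectively, at which
\begin{equation}\label{eq:initial}
 \lambda^{1/3}v^2+\lambda^{-1/3}v'^2\lesssim1.
\end{equation}

Suppose first that \(Q(z_0)\le0\) at some point \(z_0\). On \([z_0,\infty)\),
\[
 (v'^2+Qv^2)'=Q'v^2\le0,\qquad (vv')'=v'^2-Qv^2\ge0,
\]
and both \(v'^2+Qv^2\) and \(vv'\) vanish at infinity. So
\(v'^2\ge|Q|v^2\), and \(|vv'|\) is nonincreasing. Therefore
\begin{equation}\label{eq:forbidden}
 |Q|^{1/2}v^2\le|vv'|\le|v(z_0)v'(z_0)|\qquad\text{on }[z_0,\infty).
\end{equation}
If \(Q(z_2)\le0\), we take \(z_0=z_2\), and the lemma follows from
\eqref{eq:initial}.

Otherwise \(Q(z_1)\approx\lambda^{2/3}\), and \(Q\) has a zero \(z_0>z_2\), at
which \(r^2\le\lambda\). On \([z_1,z_0]\), put
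\[
 w=(Q+L)^{-1/2},\qquad Y=w(v'^2+Qv^2)-w'vv'+\tfrac12w''v^2,
\]
with a constant \(L\ge1\). Since \(w\le1\), we have \(|w'''|\lesssim w^3\)
uniformly in \(L\). Hence, if \(L\) is a large absolute constant,
\[
 Y'=\bigl(2w'Q+wQ'+\tfrac12w'''\bigr)v^2
 =\bigl(LQ'w^3+\tfrac12w'''\bigr)v^2\le0.
\]
Completing the square,
\[
 Y=w\bigl(v'+\tfrac14Q'w^2v\bigr)^2
 +\bigl(Qw+\tfrac5{16}Q'^2w^5-\tfrac14Q''w^3\bigr)v^2.
\]
The three terms in the last bracket are nonnegative and \(O(w^{-1})\). The
first is \(\gtrsim w^{-1}\) when \(Q\ge L\), and the second is
\(\gtrsim w^{-1}\) when \(Q\le L\). Thus \(Y\approx wv'^2+w^{-1}v^2\). Now
\(w(z_1)\approx\lambda^{-1/3}\), so \eqref{eq:initial} gives
\(Y\le Y(z_1)\lesssim1\). It follows that \(Q^{1/2}v^2+|vv'|\lesssim1\) on
\([z_1,z_0]\), and \eqref{eq:forbidden} covers \([z_0,\infty)\).
\end{proof}

\begin{proposition}\label{prop:L2}
We have \([T]_{p,2}\lesssim\lambda^{-1}(\sigma\rho)^{-1/2}\).
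\end{proposition}

\begin{proof}
The function
\(P_m(r_\sigma(s))=\lambda^2\sigma^2s^2(1+\sigma^2s^2)^{-2}-m^2\) has
derivative \(\approx\lambda^2\sigma^2\) on \([1,2]\). So its modulus is
\(\gtrsim\lambda^2\sigma^2|s-s_0|\) for some \(s_0\in[1,2]\). As \(p<4\),
Lemma~\ref{lem:radial} gives
\(\norm{R_m\circ r_\sigma}_{L^p[1,2)}\lesssim(\lambda\sigma)^{-1/2}\) for
every \(m\).

Let \(E_\sigma f=(\Pi_\lambda f)\circ x_\sigma\), and let \(c_m\) be the
coefficients of \(\Pi_\lambda f\) in the basis above. By Parseval's identity
in \(\theta\) and the triangle inequality,
\[
 \norm{E_\sigma f}_{L^pL^2}^2
 =\Bigl\|\sum_m|c_m|^2(R_m\circ r_\sigma)^2\Bigr\|_{L^{p/2}[1,2)}
 \lesssim(\lambda\sigma)^{-1}\norm f_2^2.
\]
The proposition follows because \(T=E_\sigma E_\rho^*\).
\end{proof}

\section{Kernel estimates}\label{sec:kernel}

In this section we assume that \(\rho\le\sigma/4\).

\subsection{A pointwise bound}
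Let \(\vartheta\) be the angle between \(x\) and \(y\), and set
\begin{equation}\label{eq:D}
 \calD=(\lambda-|x|^2)(\lambda-|y|^2)-|x|^2|y|^2\sin^2\vartheta.
\end{equation}
This discriminant, and kernel bounds involving \(|\calD|^{-1/4}\), appear in
\cite[Section~2]{JLR}. We give a direct proof of the version we need.

\begin{lemma}\label{lem:kernel}
For \(x\in\calA_\sigma\) and \(y\in\calA_\rho\),
\[
 |\Pi_\lambda(x,y)|\lesssim(\lambda\sigma^3)^{-1}+\sigma^{-1/2}|\calD|^{-1/4}.
\]
\end{lemma}

\begin{proof}
Since \(\Pi_\lambda(x,-y)=(-1)^N\Pi_\lambda(x,y)\), we may assume that
\(x\cdot y\ge0\) and \(\calD\ne0\). Put \(\alpha=|x-y|^2/4\),
\(\beta=|x+y|^2/4\) and \(\gamma=\lambda-\alpha-\beta\). We have
\(|y|-|x|\gtrsim\sqrt\lambda\,\sigma^2\), because \(a(y)\le a(x)/2\), and
\(2\gamma=(\lambda-|x|^2)+(\lambda-|y|^2)\). Hence
\begin{equation}\label{eq:sizes}
 \alpha\gtrsim\lambda\sigma^4,\qquad\beta\gtrsim\lambda,\qquad
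 0<\gamma\lesssim\lambda\sigma^2.
\end{equation}

Mehler's formula \cite[Chapter~1]{Thangavelu} states that, for \(|\xi|<1\),
\[
 \sum_{n\ge0}\xi^n\Pi_{2n+2}(x,y)
 =\frac1{\pi(1-\xi^2)}
 \exp\Bigl(-\alpha\frac{1+\xi}{1-\xi}-\beta\frac{1-\xi}{1+\xi}\Bigr).
\]
Cauchy's formula, in the variable \(\zeta=(1-\xi)/(1+\xi)\), gives
\[
 \Pi_\lambda(x,y)=\frac1{4\pi^2i}\oint
 \Bigl(\frac{1+\zeta}{1-\zeta}\Bigr)^{N+1}
 e^{-\alpha/\zeta-\beta\zeta}\,\frac{\mathrm d\zeta}{\zeta},
\]
where the contour is the clockwise boundary of
\(\{\delta<|\zeta|<1/\delta,\ \operatorname{Re}\zeta>0\}\). As \(\delta\to0\),
the integrals over the two arcs tend to zero by dominated convergence, since
\(\alpha,\beta>0\). With \(\zeta=\pm i\tau\) we obtain the improper integral
\[
 \Pi_\lambda(x,y)=\frac1{2\pi^2}\int_0^\infty\sin\Psi(\tau)\,
 \frac{\mathrm d\tau}{\tau},
 \qquad\Psi(\tau)=\lambda\arctan\tau+\frac\alpha\tau-\beta\tau.
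\]
Here
\[
 \tau\Psi'(\tau)=-\frac{W(\tau^2)}{\tau(1+\tau^2)},\qquad
 W(z)=\beta z^2-\gamma z+\alpha,\qquad\gamma^2-4\alpha\beta=\calD.
\]
Being rational of bounded degree, \(\tau\Psi'\) is monotone on each of
\(O(1)\) intervals that partition \((0,\infty)\). We apply the first derivative
test \cite[Chapter~VIII, Section~1]{Stein} in the variable \(\log\tau\). It
shows that an interval on which \(|\tau\Psi'|\ge h\) contributes \(O(1/h)\) to
the integral.

Choose absolute constants \(c\) small and \(C\) large. By \eqref{eq:sizes},
\(W(\tau^2)\gtrsim\lambda\sigma^4\) for \(\tau\le c\sigma\), and
\(W(\tau^2)\gtrsim\lambda\tau^4\) for \(\tau\ge C\sigma\). On both intervals
\(|\tau\Psi'|\gtrsim\lambda\sigma^3\), so they contribute
\(O((\lambda\sigma^3)^{-1})\).

On \([c\sigma,C\sigma]\) we have \(|\tau\Psi'|\approx|W(\tau^2)|/\sigma\). The
complex roots \(z_\pm\) of \(W\) satisfy \(\beta|z_+-z_-|=|\calD|^{1/2}\),
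whence
\[
 |W(z)|=\beta|z-z_+||z-z_-|\ge\tfrac12|\calD|^{1/2}\min_\pm|z-z_\pm|.
\]
So the part of \([c\sigma,C\sigma]\) on which \(|\tau\Psi'|<h\) has measure
\(O(h\sigma^{-1}|\calD|^{-1/2})\) with respect to
\(\mathrm d\tau/\tau=\mathrm d(\tau^2)/(2\tau^2)\). The remaining part
consists of \(O(1)\) intervals and contributes \(O(1/h)\). Take
\(h=\sigma^{1/2}|\calD|^{1/4}\).
\end{proof}

\subsection{Integration across the caustic}
For \((s,\theta),(t,\omega)\in X\), define
\[
 \varphi(s,t)=\arcsin(\sigma\rho st),\qquad
 d_\pm=\frac{|\sin(\theta-\omega\pm\varphi(s,t))|}{\sigma\rho}.
\]
Note that \(\sigma\rho st\le1/4\) and
\(\partial_s\partial_t\varphi=\sigma\rho(1-(\sigma\rho st)^2)^{-3/2}
\ge\sigma\rho\). The next proof adapts the \(TT^*\) argument for sublevel set
operators of Carbery--Christ--Wright \cite{CCW}.

\begin{lemma}\label{lem:sublevel}
Fix a sign and let \(0<\varepsilon\le1\). The operator \(S_\varepsilon\) with
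kernel \(\one_{\{d_\pm\le\varepsilon\}}\) satisfies
\([S_\varepsilon]_{p,\infty}\lesssim(\varepsilon\log(2/\varepsilon))^{1/p}\).
\end{lemma}

\begin{proof}
Write \(|S_\varepsilon F(s,\theta)|^2\) as an integral over two points
\((t_1,\omega_1),(t_2,\omega_2)\in X\). If both satisfy
\(d_\pm\le\varepsilon\), then \(|\sin(A-B)|\le|\sin A|+|\sin B|\) gives
\begin{equation}\label{eq:pair}
 |\sin(\omega_2-\omega_1\pm\psi(s))|\le2\varepsilon\sigma\rho,
 \qquad\psi(s)=\varphi(s,t_1)-\varphi(s,t_2).
\end{equation}
This condition does not involve \(\theta\). Moreover, \(|\psi|\le\pi/2\) and
\(|\psi'|\ge\sigma\rho|t_1-t_2|\), so \eqref{eq:pair} confines \(s\) to a set
of measure \(O(\min\{1,\varepsilon/|t_1-t_2|\})\). With
\(f(t)=\norm{F(t,\cdot)}_{L^1(\T)}\), Fubini's theorem and Schur's test yield
\[
 \begin{aligned}
 \int_1^2\sup_\theta|S_\varepsilon F(s,\theta)|^2\dd s
 &\lesssim\int_1^2\!\!\int_1^2
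 \min\Bigl\{1,\frac{\varepsilon}{|t_1-t_2|}\Bigr\}
 f(t_1)f(t_2)\dd t_1\dd t_2\\
 &\lesssim\varepsilon\log(2/\varepsilon)\norm f_2^2.
 \end{aligned}
\]
That is,
\([S_\varepsilon]_{2,\infty}\lesssim(\varepsilon\log(2/\varepsilon))^{1/2}\).
Now interpolate with the trivial bound \([S_\varepsilon]_{\infty,\infty}\le1\).
\end{proof}

\begin{proposition}\label{prop:Linfty}
If \(\rho\le\sigma/4\), then
\([T]_{p,\infty}\lesssim\lambda^{-1/2}\sigma^{-1}\rho^{-1/2}\).
\end{proposition}

\begin{proof}
For \(x=x_\sigma(s,\theta)\) and \(y=x_\rho(t,\omega)\), \eqref{eq:D} becomes
\[
 |\calD|=|x|^2|y|^2\,|\sin^2\varphi-\sin^2(\theta-\omega)|
 \approx(\lambda\sigma\rho)^2d_+d_-.
\]
Also \(d_++d_-\ge(\sigma\rho)^{-1}\sin2\varphi\ge1\), so
\(d_+d_-\ge\frac12\min\{d_+,d_-\}\). Since \(\lambda\sigma^3\ge1\), we have
\((\lambda\sigma^3)^{-1}\le(\lambda\sigma^3)^{-1/2}
\le\lambda^{-1/2}\sigma^{-1}\rho^{-1/2}\). Lemma~\ref{lem:kernel} therefore
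gives, almost everywhere,
\[
 \begin{aligned}
 \lambda^{1/2}\sigma\rho^{1/2}|\Pi_\lambda(x,y)|
 &\lesssim1+d_+^{-1/4}+d_-^{-1/4}\\
 &\lesssim1+\sum_\pm\sum_{n\ge0}2^{n/4}\one_{\{d_\pm\le2^{-n}\}}.
 \end{aligned}
\]
The constant kernel is bounded from \(L^{p'}L^1\) to \(L^pL^\infty\). By
Lemma~\ref{lem:sublevel}, the remaining terms contribute
\(\lesssim\sum_n2^{n/4}\bigl((n+1)2^{-n}\bigr)^{1/p}\), which is finite because
\(p<4\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove Proposition~\ref{prop:two-annuli}. If \(\rho>\sigma/4\), it
follows from \eqref{eq:KT}, since
\(\one_{\calA_\sigma}\Pi_\lambda\one_{\calA_\rho}
=(\one_{\calA_\sigma}\Pi_\lambda)(\one_{\calA_\rho}\Pi_\lambda)^*\).
If \(\rho\le\sigma/4\), we insert Propositions~\ref{prop:L2}
and~\ref{prop:Linfty} into \eqref{eq:interpolation} and obtain the bound
\[
 (\lambda\sigma\rho)^{3/5}
 \bigl(\lambda^{-1}\sigma^{-1/2}\rho^{-1/2}\bigr)^{3/5}
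 \bigl(\lambda^{-1/2}\sigma^{-1}\rho^{-1/2}\bigr)^{2/5}
 =\lambda^{-1/5}(\rho/\sigma)^{1/10},
\]
as required.

Now let \(F\in L^{p'}(\R^2)\) and \(F_\sigma=\one_{\calA_\sigma}F\). By
Proposition~\ref{prop:two-annuli}, the self-adjointness of \(\Pi_\lambda\),
and Schur's test,
\[
 \begin{aligned}
 \norm{\Pi_\lambda\one_{\calA}F}_2^2
 &=\sum_{\sigma,\rho\in\Sigma}\langle\Pi_\lambda F_\rho,F_\sigma\rangle
 \lesssim\lambda^{-1/5}\sum_{\sigma,\rho\in\Sigma}
 \min\Bigl\{\frac\rho\sigma,\frac\sigma\rho\Bigr\}^{1/10}
 \norm{F_\rho}_{p'}\norm{F_\sigma}_{p'}\\
 &\lesssim\lambda^{-1/5}\sum_{\sigma\in\Sigma}\norm{F_\sigma}_{p'}^2
 \le\lambda^{-1/5}\norm F_{p'}^2.
 \end{aligned}
\]
The last step holds because \(p'\le2\) and the annuli are disjoint. By
duality, \(\norm{\one_{\calA}\Pi_\lambda}_{2\to p}\lesssim\lambda^{-1/10}\).
Together with the second estimate in \eqref{eq:KT}, this proves
Theorem~\ref{thm:main}.\qed

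\begin{thebibliography}{99}

\bibitem{BenedekPanzone}
A.~Benedek and R.~Panzone,
\emph{The spaces \(L^p\), with mixed norm},
Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{CCW}
A.~Carbery, M.~Christ, and J.~Wright,
\emph{Multidimensional van der Corput and sublevel set estimates},
J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{JLR}
E.~Jeong, S.~Lee, and J.~Ryu,
\emph{Endpoint eigenfunction bounds for the Hermite operator},
J. Eur. Math. Soc. \textbf{28} (2026), 1313--1352.

\bibitem{JLR2D}
E.~Jeong, S.~Lee, and J.~Ryu,
preprint on the two-dimensional endpoint estimate (2026), as cited in
\cite[Section~1.1]{XieZhang}.

\bibitem{Karadzhov}
G.~E. Karadzhov,
\emph{Riesz summability of multiple Hermite series in \(L^p\) spaces},
Math. Z. \textbf{219} (1995), 107--118.

\bibitem{KochTataru}
H.~Koch and D.~Tataru,
\emph{\(L^p\) eigenfunction bounds for the Hermite operator},
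Duke Math. J. \textbf{128} (2005), 369--392.

\bibitem{Krasikov}
I.~Krasikov,
\emph{Inequalities for orthonormal Laguerre polynomials},
J. Approx. Theory \textbf{144} (2007), 1--26.

\bibitem{Stein}
E.~M. Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Szego}
G.~Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Thangavelu}
S.~Thangavelu,
\emph{Lectures on Hermite and Laguerre Expansions},
Princeton University Press, 1993.

\bibitem{Thangavelu1998}
S.~Thangavelu,
\emph{Hermite and special Hermite expansions revisited},
Duke Math. J. \textbf{94} (1998), 257--278.

\bibitem{XieZhang}
G.~Xie and C.~Zhang,
\emph{Sharp endpoint eigenfunction estimates for the two-dimensional Hermite
operator}, arXiv:2608.08423 (2026).

\end{thebibliography}

\end{document}
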